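\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pg}{p^*}
\newcommand{\pb}{p_*}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PI}{P_{\mathcal I}}

\title{Default Votes and Zero-Sum Thinking:\\
A Short Proof of the Ali--Mihm--Siga Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ali, Mihm, and Siga (2025) show that a rarely informed electorate can settle on
an inferior policy exactly when good news for others can be bad news for
oneself. This paper gives a short proof. If each voter draws in advance the vote
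she would cast when uninformed, incentives reduce to a single list of numbers,
and one union bound handles all mixed and asymmetric equilibria. The proof also
gives a sharp rate of convergence.
\end{abstract}

\section{Introduction}

A voter who knows little about a policy may wonder why others support it.
Perhaps they have learned that it helps everyone, or perhaps they have learned
that its gains will go to them and not to her. \citet{AMS} call a collective
choice problem \emph{adversely correlated} if the second inference can outweigh
the first. They prove that, when voters are rarely informed, this condition
determines whether an election can go wrong.

One half of their theorem exhibits an equilibrium. The other half is harder,
because it concerns every equilibrium, including those in which each voter mixes
with a different probability. Must one track all these probabilities? I show
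that a single inequality about sums of independent coin tosses is enough.

An example contains the idea. Dana, Eva, and Faye choose by majority between
$\pb$, which pays $0$, and $\pg$, which with equal odds pays all of them $g>1$
or all of them $-1$. Each voter independently learns the state with probability
$\lambda$, in which case she votes accordingly. Call the vote she casts when
uninformed her \emph{default}. If exactly $t$ of the others default to $\pg$, an
uninformed Dana gains $F_t$ from voting for $\pg$ instead of $\pb$, where
\[
F_0=g\lambda(1-\lambda),\qquad F_1=\tfrac12(g-1)(1-\lambda),\qquad
F_2=-\lambda(1-\lambda).
\]
If Eva and Faye mix, the count becomes a random variable $T$, and Dana gains
$\E[F_T]$. When $\lambda$ is small, she is willing to vote for $\pb$ only if
$T=1$ is much less likely than $T=2$. But a sum of independent coin tosses
cannot put substantial weight on both $0$ and $2$ while skipping $1$. Hence, if
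Dana is willing to vote for $\pb$, then $T=2$ is nearly certain, and $\pg$ is
all but sure to win without her.

The same reasoning applies to the general model. It yields the theorem of Ali,
Mihm, and Siga, together with a rate.

\begin{quote}
\textbf{Main Result.} \emph{Under adverse correlation, some strict equilibrium
elects the inferior policy with probability $1-O(\lambda)$. Without it, all
equilibria elect the optimal policy with probability $1-O(\lambda)$.}
\end{quote}

Section~\ref{s:model} sets out the model, and Section~\ref{s:main} states the
theorem and the two lemmas behind it. Section~\ref{s:ext} records some
by-products, and Section~\ref{s:conc} concludes. The Appendix contains the
proofs, which rely on no outside result.

\paragraph{Related Literature:}
The model and the theorem are due to \citet{AMS}, henceforth AMS, and I know of
no proof other than theirs.\footnote{My comparisons refer to the text of
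arXiv:2409.15946.} I take from them the equilibrium used under adverse
correlation, the labels ``sanguine'' and ``suspicious,'' and the insight that
the pivotal event with the fewest informed voters dominates as $\lambda\to0$.

The difference lies in the treatment of strategies. AMS write a voter's gain as
a double sum over the number of informed voters and the number with good news.
Its coefficients are themselves sums of products of mixing probabilities. Their
construction requires two cases and three limit computations. Their converse
ranks voters by mixing probability, splits at a cutoff that depends on the error
tolerance, bounds each coefficient from above and below, and controls the
remainders with multinomial coefficients. Here, one expansion for \emph{pure}
defaults serves both halves, and a union bound replaces the ranking, the cutoff,
and the coefficient estimates.

The tools are standard. Resolving randomization in advance goes back to
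\citet{Kuhn}. Locating an equilibrium at a sign change is the usual argument for
symmetric two-action games \citep{CRVW}. Lemma~\ref{l:cross} is proved by the
hybrid argument of \citet{GM}, and it also follows from the Efron--Stein
inequality \citep{ES,Steele}; only its use here is mine. The negative term $F_2$
in the example reflects the swing voter's curse of \citet{FP}.

\section{Model}\label{s:model}

\subsection{Setup}

\paragraph{The Collective Choice Problem.}
There are $n=2\tau+1\ge3$ voters and two policies. Policy $\pg$ is adopted if it
receives more than $\tau$ votes, and $\pb$ is adopted otherwise. A distribution
$P$ on a finite set determines a profile $V$ of payoffs from the two policies
and a profile $S$ of private signals. Let $V_i^d$ be voter $i$'s payoff from
$\pg$ less her payoff from $\pb$. Policy $\pg$ is optimal ex ante:
$\E[V_i^d]>0$.

Voter $i$ is \emph{uninformed} if $S_i=s^0$ and \emph{informed} otherwise, and
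both events have positive probability. An informative signal $s_i$ is \emph{good
news} if $\E[V_i^d\mid S_i=s_i]>0$ and \emph{bad news} if this expectation is
negative. Let $G$ and $B$ count the voters with good and bad news. Signals that
never occur are discarded. The assumptions are those of AMS.

\begin{assumption}\label{a:exch}
$P$ is invariant under permutations of the voters.
\end{assumption}

\begin{assumption}\label{a:info}
\emph{(a)} The event $\{S_i=s^0\}$ is independent of $(V,S_{-i})$.
\emph{(b)} For each non-null signal profile $s$ with $s_i\ne s^0$, we have
$\E[V_i^d\mid S=s]>0$ if and only if $s_i$ is good news.
\end{assumption}

\begin{assumption}\label{a:strict}
\emph{(a)} $\E[V_i^d\mid E]\neq0$ for each non-null event $E$.
\emph{(b)} The events $\{B\ge1\}$ and $\{G\ge\tau\}$ are non-null.
\end{assumption}

\paragraph{Solution Concept.}
An \emph{equilibrium} is a Bayes--Nash equilibrium in weakly undominated
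strategies. Dominance forces informed voters to follow their news
(Appendix~\ref{app:prelim}). What remains of voter $i$'s strategy is the
probability $\sigma_i$ that she votes for $\pg$ when uninformed. An equilibrium
is \emph{strict} if every uninformed voter strictly prefers her prescribed vote.
This is the property that AMS establish; Section~\ref{s:strict} discusses
strictness for informed voters.

\subsection{Scarce Information}

Let $\PI$ be $P$ conditioned on all voters being informed. For
$\lambda\in(0,1)$, generate a distribution $P_\lambda$ as follows. First draw
payoffs and signals from $\PI$. Then, independently of that draw and across
voters, show each voter her signal with probability $\lambda$ and show her $s^0$
otherwise. The original $P$ belongs to this family (Appendix~\ref{app:prelim}).
Because signals are hidden independently of the draw, neither the classification
of news nor the expectations in Assumption~\ref{a:info}(b) depend on $\lambda$.

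A policy \emph{wins with scarce information}, in some or in every equilibrium,
if for each $\varepsilon>0$ it wins with probability at least $1-\varepsilon$ in
some or in every equilibrium under $P_\lambda$, for all small enough $\lambda$.
Throughout, $n$ and $\PI$ are fixed, and constants in $O(\cdot)$ depend on
nothing else.

\section{Default Votes and Fragility}\label{s:main}

\subsection{Adverse Correlation}

For $\kappa\in\{0,\dots,\tau\}$, let
\[
V^G(\kappa):=\E[V_i^d\mid S_i=s^0,\ G=\kappa,\ B=0].
\]
Given a set $J$ of $\kappa$ voters other than $i$, let $A_J$ be the event that
the first-stage draw assigns good news to all of $J$. Its probability
$q_\kappa:=\PI(A_J)$ depends only on $\kappa$ and is positive, by
Assumptions~\ref{a:exch} and~\ref{a:strict}(b). The event defining $V^G(\kappa)$
is the disjoint union, over such sets $J$, of the events that $A_J$ occurs and
exactly the voters in $J$ are informed. By symmetry and independence,
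\begin{equation}\label{e:VG}
V^G(\kappa)=\E_{\PI}[V_i^d\mid A_J].
\end{equation}
Thus $V^G(\kappa)$ does not depend on $\lambda$. It is nonzero by
Assumption~\ref{a:strict}(a), and $V^G(0)=\E[V_i^d]>0$.

\begin{definition}
Correlation is \emph{adverse} if $V^G(\kappa)<0$ for at least one
$\kappa\in\{1,\dots,\tau\}$, and \emph{advantageous} otherwise.
\end{definition}

\subsection{Main Result}

\begin{theorem}\label{t:main}
For all sufficiently small $\lambda$, the following hold.
\begin{enumerate}
\item[\emph{(a)}] Under adverse correlation, there is a strict equilibrium in
which $\pb$ wins with probability at least $1-n\lambda$.
\item[\emph{(b)}] Under advantageous correlation, $\pg$ wins with probability at
least $1-L\lambda$ in every equilibrium, where $L$ depends only on $n$ and
$\PI$.
\end{enumerate}
\end{theorem}

Letting $\lambda\to0$ gives Theorem~1 of AMS: with scarce information, $\pb$
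wins in a strict equilibrium in the first case, and $\pg$ wins in every
equilibrium in the second.

To implement her strategy, let each voter $j$ toss a private coin before
receiving her signal. The coin makes her \emph{sanguine} with probability
$\sigma_j$ and \emph{suspicious} otherwise. If she turns out to be uninformed,
she casts her default vote, which is $\pg$ if she is sanguine and $\pb$ if she
is suspicious.

An uninformed voter $i$ is pivotal when exactly $\tau$ others vote for $\pg$.
When exactly $t$ others are sanguine, her gain from voting for $\pg$ instead of
$\pb$ is
\[
F_t:=\E\big[V_i^d\,\mathbf 1\{i\text{ is pivotal}\}\,\big|\,S_i=s^0\big],
\qquad t\in\{0,\dots,n-1\}.
\]
By Assumption~\ref{a:exch}, $F_t$ depends neither on $i$ nor on which voters are
sanguine. The coins are independent of payoffs and signals, so her gain under an
arbitrary profile $\sigma$ is
\begin{equation}\label{e:gain}
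\E[F_T],\qquad\text{where $T$ is the number of sanguine voters other than $i$.}
\end{equation}
This separates the two sides of the problem. The numbers $F_t$ do not involve
$\sigma$, and the distribution of $T$ involves nothing else. One lemma deals
with each.

\begin{lemma}\label{l:F}
For $t\le\tau$ and $\kappa=\tau-t$,
\[
F_t=\binom{n-1-t}{\kappa}q_\kappa V^G(\kappa)\,\lambda^\kappa
+O(\lambda^{\kappa+1}).
\]
For $t>\tau$, $F_t=O(\lambda)$.
\end{lemma}

\begin{lemma}\label{l:cross}
If $T$ is a sum of $m$ independent $\{0,1\}$-valued random variables, then for
every integer $\tau$,
\[
\Pr(T\le\tau)\Pr(T>\tau)\le m\Pr(T=\tau).
\]
\end{lemma}

Here is how the lemmas fit together. Under adverse correlation, $F_t$ is
negative for some $t<\tau$, and the first such $t$ is an equilibrium number of
sanguine voters. Under advantageous correlation, a voter who is willing to be
suspicious must find $T=\tau$ far less likely than $T>\tau$.
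Lemma~\ref{l:cross} then makes $T\le\tau$ unlikely, so the other voters' defaults
already carry $\pg$.

\section{Extensions}\label{s:ext}

\subsection{Voting Rules, Rates, and Good Equilibria}

The proof never uses $n=2\tau+1$, so it covers every threshold
$\tau\in\{1,\dots,n-1\}$, an extension that AMS also note.

The linear rate in Theorem~\ref{t:main}(b) cannot be improved. In the
introductory example, correlation is advantageous and $F_1>0>F_2$. Two sanguine
voters and one suspicious voter therefore form an equilibrium. In it, $\pb$ wins
when the state is bad and a sanguine voter is informed, which has probability
$\lambda-\lambda^2/2$.

The numbers $F_t$ also deliver a good equilibrium, which shows that
Theorem~\ref{t:main}(b) is not vacuous.

\begin{proposition}\label{p:good}
Under either kind of correlation and for all sufficiently small $\lambda$, there
is a pure equilibrium in which $\pg$ wins with probability at least
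$1-n\lambda$.
\end{proposition}

This recovers Theorem~2 of AMS. Their equilibrium is symmetric but may be mixed,
whereas this one is pure but may be asymmetric.

\subsection{Strictness for Informed Voters}\label{s:strict}

An informed voter has only one undominated action, and it is her unique best
reply whenever she is pivotal with positive probability. In the equilibrium of
Theorem~\ref{t:main}(a), this is so for every informed type if each informative
signal is compatible with $\tau$ other voters having good news. Indeed, a voter
who faces $t\le\tau$ sanguine voters is pivotal when exactly $\tau-t$ others are
informed, all of them suspicious and holding good news.

Without some such condition, no proof could give unique best replies to all
informed types. Let $n=3$ and let $\pb$ pay $0$. Under $\pg$, there are three
states of probability $3/10$, in each of which a different voter loses $\sqrt2$
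and the other two gain $1$. In a fourth state, everyone loses $\sqrt2$. An
informed voter learns her payoff and whether the fourth state has occurred.
Assumptions~\ref{a:exch}--\ref{a:strict} hold for rational $\lambda$, and
\[
\E[V_i^d]=\frac{3-2\sqrt2}{5}>0>\frac{1-\sqrt2}{2}=V^G(1),
\]
so correlation is adverse. An equilibrium in which all types have unique best
replies must be pure, and a voter who learns of the fourth state must be pivotal
with positive probability. In that state, only sanguine voters ever vote for
$\pg$. Each voter must therefore face a sanguine voter, so at least two are
sanguine, and $\pg$ wins whenever no one is informed.

\section{Conclusion}\label{s:conc}

The theorem of Ali, Mihm, and Siga rests on two facts. When information is
scarce, a shortfall in default support for $\pg$ is most likely made up by
exactly that many pieces of good news. And independent randomization cannot put
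substantial weight on both sides of the voting threshold without putting weight
on the threshold itself. The second fact uses nothing about payoffs, so it may
help in other voting games with asymmetric mixed equilibria.

\appendix
\section{Appendix}

Appendix~\ref{app:prelim} checks two routine facts about the model, which AMS
also use. Appendix~\ref{app:main} proves the main result, and
Appendix~\ref{app:ext} proves Proposition~\ref{p:good}.

\subsection{Preliminaries}\label{app:prelim}

\paragraph{The family $P_\lambda$ contains $P$.}
Let $\mu:=P(S_i\ne s^0)$. Assumption~\ref{a:info}(a) gives
\[
P(v,s^0,s_{-i})=\frac{1-\mu}{\mu}\sum_{x\ne s^0}P(v,x,s_{-i}).
\]
Apply this identity to each uninformed voter in turn. If $I$ is the set of
voters informed in $s$, the result is that $P(v,s)$ equals
$\mu^{|I|}(1-\mu)^{n-|I|}\,\PI(V=v,S_I=s_I)$ up to a factor that does not depend
on $(v,s)$. This expression is $P_\mu(v,s)$, and both distributions sum to one,
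so $P=P_\mu$.

\paragraph{Dominance.}
Call a strategy \emph{responsive} if it votes for $\pg$ on good news and for
$\pb$ on bad news. Given the signal profile, the others' votes are independent
of payoffs. An informed voter's gain from voting for $\pg$ is therefore
\[
\sum_{s_{-i}}P_\lambda(s_{-i}\mid s_i)\,\Pr(i\text{ is pivotal}\mid s_{-i})\,
\E[V_i^d\mid S=s].
\]
By Assumptions~\ref{a:info}(b) and~\ref{a:strict}(a), each expectation in the
sum has the sign of her news. Following her news is thus always optimal. It is
uniquely optimal if she is pivotal with positive probability, as when the others
vote by fair coin tosses. So every non-responsive strategy is weakly dominated
by the responsive strategy with the same $\sigma_i$.

It follows that any dominated strategy is dominated by a responsive one. Hence a
responsive strategy is undominated if, against some profile of the others, it is
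the unique best responsive strategy. In particular, a responsive profile in
which all uninformed voters strictly prefer their votes is a strict equilibrium.

\subsection{Proofs for Section~\ref{s:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{l:F}]
Only informed voters depart from their defaults, so $i$ is pivotal only if at
least $|\tau-t|$ others are informed. Payoffs are bounded, and the probability
that at least $k$ others are informed is $O(\lambda^k)$. This settles the case
$t>\tau$.

For $t\le\tau$, it shows that, up to an error $O(\lambda^{\kappa+1})$, we may
restrict attention to the event that exactly $\kappa$ others are informed. On
that event, $i$ is pivotal if and only if all $\kappa$ are suspicious and have
good news. There are $\binom{n-1-t}{\kappa}$ sets of $\kappa$ suspicious voters.
By \eqref{e:VG}, each contributes
$\lambda^\kappa(1-\lambda)^{n-1-\kappa}q_\kappa V^G(\kappa)$ to $F_t$.
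\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cross}]
Write $T=X_1+\dots+X_m$, let $(Y_j)$ be an independent copy of $(X_j)$, and set
\[
H_k:=Y_1+\dots+Y_k+X_{k+1}+\dots+X_m,\qquad k=0,\dots,m.
\]
Each $H_k$ is distributed as $T$, consecutive terms differ by at most one, and
$H_0$ is independent of $H_m$. If $H_0\le\tau<H_m$, then $H_k=\tau$ for some
$k<m$. Therefore
\[
\Pr(T\le\tau)\Pr(T>\tau)=\Pr(H_0\le\tau<H_m)
\le\sum_{k=0}^{m-1}\Pr(H_k=\tau)=m\Pr(T=\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:F}, there are constants $c,C>0$ such that, for all small
$\lambda$,
\[
\operatorname{sign}F_t=\operatorname{sign}V^G(\tau-t)\ \text{ for }t\le\tau,
\qquad F_\tau\ge c,\qquad F_t\ge-C\lambda\ \text{ for }t>\tau.
\]
Fix such a $\lambda$. With probability at least $1-n\lambda$, no one is informed
and the defaults decide the election.

\medskip\noindent
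(a) Let $t$ be the least index with $F_t<0$. Adverse correlation gives $t<\tau$.
Make exactly $t$ voters sanguine. When uninformed, a suspicious voter has gain
$F_t<0$, and a sanguine voter, if there is one, has gain $F_{t-1}>0$. The profile
is thus a strict equilibrium, and its defaults elect $\pb$.

\medskip\noindent
(b) Now $F_t>0$ for every $t\le\tau$. Take any equilibrium. If every
$\sigma_i=1$, the defaults elect $\pg$. Otherwise, choose $i$ with $\sigma_i<1$.
She is willing to vote for $\pb$ when uninformed, so \eqref{e:gain} gives
\[
0\ \ge\ \E[F_T]\ \ge\ c\Pr(T=\tau)-C\lambda\Pr(T>\tau).
\]
Moreover $\Pr(T>\tau)>0$, since otherwise $\E[F_T]>0$. By Lemma~\ref{l:cross},
\[
\Pr(T\le\tau)\ \le\ (n-1)\frac{\Pr(T=\tau)}{\Pr(T>\tau)}\ \le\
\frac{(n-1)C}{c}\,\lambda.
\]
The defaults elect $\pg$ whenever $T>\tau$, so the claim holds with
$L=n+(n-1)C/c$.
\end{proof}

\subsection{Proof for Section~\ref{s:ext}}\label{app:ext}

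\begin{proof}[Proof of Proposition~\ref{p:good}]
Take $\lambda$ small enough that $F_\tau>0$. Let $t$ be the least index above
$\tau$ with $F_t<0$, or let $t=n$ if there is none. Make exactly $t$ voters
sanguine. Their gain is $F_{t-1}\ge0$, and any suspicious voter's gain is
$F_t<0$, so all voters are best responding. By Appendix~\ref{app:prelim}, the
sanguine strategy is undominated because $F_\tau>0$, and the suspicious
strategy, if used, is undominated because $F_t<0$. Since $t>\tau$, the defaults
elect $\pg$.
\end{proof}

\end{document}
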